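\documentclass[reprint,amsmath,amssymb,prl,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\begin{document}

\title{Thermodynamic consistency and optimal fluctuation relations for non-linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Jarzynski-type relations hold for nonlinear master equations whose rates may depend on the whole probability distribution, with an entropy of arbitrary form. Our first result is a necessary and sufficient condition for the second law. We then consider concave entropies on three or more states. For every entropy that is not of Shannon type, we construct asymptotically reversible cycles whose work is Gaussian with any prescribed variance. This excludes any Jarzynski equality, Crooks theorem or protocol-independent exponential bound on work extraction. For Shannon entropy we prove that the entropy production obeys $\av{e^{-\Delta s_i/\Lambda}}\le 1\le\av{e^{-\Lambda\Delta s_i}}$ arbitrarily far from equilibrium, where $\Lambda\geq1$ is an explicit measure of the nonlinearity. Both exponents are optimal for each such system.
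\end{abstract}

\maketitle

For a linear master equation with local detailed balance, the second law follows from stronger statements about single trajectories: the Jarzynski equality \cite{Jarzynski}, the Crooks theorem \cite{Crooks} and the integral fluctuation theorem \cite{Seifert}. They imply that no isothermal cycle delivers work $x$ with probability greater than $e^{-\beta x}$ \cite{JarzynskiReview}.

However, many systems are described by master equations that are nonlinear in the probabilities \cite{Frank}. In this paper we ask when such an equation obeys the second law, and how much of the stronger statements then survives.

At the ensemble level, $H$-theorems connect nonlinear kinetics to generalized entropies \cite{Kaniadakis,Schwammle,GorbanKolokoltsov}. Gorban characterized the convex Lyapunov functions of linear and generalized mass-action kinetics by testing one transition at a time \cite{Gorban}. The work closest to ours is that of Korbel and Wolpert \cite{KW}, reviewed in \cite{KorbelReview}. They considered fluxes $w_{mn}\Omega(p_n)$ and entropies $f(\sum_m g(p_m))$, and argued that the second law requires $\Omega=e^{-g'}$, with $f$ left free. They also proposed generalized Crooks and Jarzynski relations, and asked what happens for more general dynamics and entropies.

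At the trajectory level, the standard relations are known to hold for the \emph{total} work on a mean-field many-particle system \cite{Imparato,Gupta}. They say nothing directly about a trajectory of the nonlinear process, which represents one particle. The existence of a Jarzynski relation has also been challenged for a particular active-particle model \cite{Szamel}. We know of no earlier result that decides which exponential work bounds hold for a nonlinear master equation.

We answer the Markovian part of the question raised in \cite{KW}, for finite state spaces. We first state the thermodynamic requirements, with no separability assumption on the rates or the entropy, and characterize the systems that meet them. We then show that non-Shannon entropies admit no Jarzynski-type relation, contrary to \cite{KW}. Finally, we derive the optimal relations for Shannon entropy. Complete proofs are in the appendices.

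\textit{Thermodynamic requirements. ---}
The system has $N\ge3$ states with energies $\epsilon_m$, and $U:=\sum_m p_m\epsilon_m$. The \emph{entropy} $\bS$ is any smooth function on the set $\mathcal P$ of strictly positive distributions. With $e_m$ the distribution concentrated on $m$, define
\begin{equation}\label{eq:s}
s_m(p):=\bS(p)+(e_m-p)\cdot\nabla\bS(p).
\end{equation}
Then $x_{mn}:=s_m-s_n$ is the derivative of $\bS$ along $e_m-e_n$. Summing Eq.~\eqref{eq:s} against $p_m$, and then differentiating, gives
\begin{equation}\label{eq:GD}
\sum_m p_m s_m=\bS,\qquad \sum_m p_m\,\dd s_m=0 .
\end{equation}
In statistics, $s_m$ is known as the scoring rule generated by $\bS$ \cite{McCarthy,Savage}. For Shannon entropy $\bH=-\sum_m p_m\log p_m$ it equals $-\log p_m$. The next three requirements generalize those of \cite{KW}.

\medskip
\noindent\textbf{Requirement 1:} \emph{Markovian evolution.}
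Each reservoir $\nu$ induces a flux $j^\nu_{mn}$ from $n$ to $m$, and
\begin{equation}\label{eq:me}
\dot p_m=\sum_{n,\nu}(j^\nu_{mn}-j^\nu_{nm}),\qquad j^\nu_{mn}=w^\nu_{mn}\Omega_{mn}(p).
\end{equation}
The $\Omega_{mn}$ are arbitrary smooth positive functions on $\mathcal P$. We write $J^\nu_{mn}:=j^\nu_{mn}-j^\nu_{nm}$ and $a_{mn}:=\log(\Omega_{mn}/\Omega_{nm})$.

\medskip
\noindent\textbf{Requirement 2:} \emph{Local detailed balance.}
Reservoir $\nu$ has inverse temperature $\beta^\nu$ and a local equilibrium $\pi^\nu\in\mathcal P$. This is a stationary point of $\bS-\beta^\nu U$, so $x_{mn}(\pi^\nu)=\beta^\nu(\epsilon_m-\epsilon_n)$. The fluxes must balance there:
\begin{equation}\label{eq:ldb}
w^\nu_{mn}\Omega_{mn}(\pi^\nu)=w^\nu_{nm}\Omega_{nm}(\pi^\nu)=:K^\nu_{mn}\ge0 .
\end{equation}
We call $K^\nu_{mn}$ the \emph{conductance} of the link, and call the link \emph{open} if $K^\nu_{mn}>0$.

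\medskip
\noindent\textbf{Requirement 3:} \emph{Second law.}
With $\dot Q^\nu:=\sum_{m,n}J^\nu_{mn}\epsilon_m$, the entropy production rate is
\begin{equation}\label{eq:ep}
\dot S_i:=\dot\bS-\sum_\nu\beta^\nu\dot Q^\nu=\sum_{\nu}\sum_{m<n}J^\nu_{mn}X^\nu_{mn},
\end{equation}
where $X^\nu_{mn}:=x_{mn}(p)-x_{mn}(\pi^\nu)$ is the thermodynamic force. For all distributions, local equilibria and conductances, we require $\dot S_i\ge0$, with equality only if every $J^\nu_{mn}$ vanishes.

\medskip
\textit{Necessary and sufficient relationship between dynamics and entropy. ---}
Our first result identifies the systems that meet these requirements.

\begin{theorem}\label{thm:1}
Given Requirements 1 and 2, Requirement 3 holds if and only if there are nondecreasing functions $\varphi_{mn}$ such that
\begin{equation}\label{eq:phi}
\log\frac{\Omega_{mn}(p)}{\Omega_{nm}(p)}=\varphi_{mn}\big(s_m(p)-s_n(p)\big)
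\end{equation}
for all $p\in\mathcal P$ and $m\neq n$.
\end{theorem}

The proof (Appendix~\ref{app:1}) opens one link at a time, as in \cite{Gorban}, and then varies the equilibrium. Every entropy has a consistent dynamics, for example the generalized mass-action law $\Omega_{mn}=e^{-s_n(p)}$ \cite{Gorban}.

We call a system \emph{regular} if it meets the three requirements, $\bS$ has a negative definite Hessian on $\mathcal P$, and $\varphi_{mn}'>0$. (The Hessian condition makes $\varphi_{mn}$ smooth.)

\begin{corollary}\label{cor:1}
(a) Let $\Omega_{mn}(p)=\Omega(p_n)$ with $\Omega'>0$. The second law holds if and only if
\begin{equation}\label{eq:trace}
\bS=-\kappa\sum_m\int^{p_m}\!\log\Omega(z)\,\dd z+\sum_m b_mp_m
\end{equation}
for some constants $\kappa>0$ and $b_m$.

(b) In any regular system, the $\Omega_{mn}$ determine $\bS$ up to a positive factor and a linear term.
\end{corollary}

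Part (a) contains the relation $\Omega=e^{-g'}$ of \cite{KW}, with $\kappa$ fixing the unit of entropy. Here the sum over states is a conclusion and not a hypothesis. Part (a) also shows that $f$ is not free. If $\Omega=e^{-g'}$ with $g''<0$, then Eq.~\eqref{eq:trace} and permutation symmetry force $f$ to be affine on the range of $\sum_m g(p_m)$.

\textit{Stochastic thermodynamics of the nonlinear process. ---}
From now on the system is regular. A \emph{protocol} is a piecewise smooth choice of energies and conductances on a finite interval $[0,\tau]$, along which $p$ and the $\pi^\nu$ stay in $\mathcal P$. A trajectory $n(t)$ jumps from $n$ to $m$ through reservoir $\nu$ at rate $j^\nu_{mn}(t)/p_n(t)$. This is the nonlinear Markov process in the sense of McKean \cite{McKean}. It is the only Markov jump process with marginals $p(t)$ and fluxes $j^\nu_{mn}(t)$.

The work is $w:=\int_0^\tau\sum_m\delta_{m,n(t)}\,\dd\epsilon_m$. The heat $q^\nu$ is the sum of the energy changes in the jumps caused by $\nu$. The entropy production is
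\begin{equation}\label{eq:dsi}
\Delta s_i:=s_{n(\tau)}(p(\tau))-s_{n(0)}(p(0))-\sum_\nu\beta^\nu q^\nu .
\end{equation}
By Eq.~\eqref{eq:GD}, the stochastic entropy $s_n$ averages to $\bS$, which the choice $g'(p_n)$ of \cite{KW} generally does not. Hence $\av{\Delta s_i}=\int_0^\tau\dot S_i\,\dd t$.

For one reservoir, the equilibrium free energy $F=U(\pi)-\bS(\pi)/\beta$ satisfies $\beta\epsilon_m=s_m(\pi)+\beta F$. If $p(0)=\pi(0)$, the first law therefore gives
\begin{equation}\label{eq:work}
\Delta s_i=\beta(w-\Delta F)+s_{n(\tau)}(p(\tau))-s_{n(\tau)}(\pi(\tau)).
\end{equation}
A \emph{cycle} is a one-reservoir protocol that starts and ends in equilibrium, with the same energies. On a cycle, $\Delta s_i=\beta w$ and $\av w\ge0$.

\textit{Absence of fluctuation theorems for generalized entropies. ---}
We say that $\bS$ is of \emph{Shannon type} if $\bS=c\,\bH+\sum_mb_mp_m$ with $c>0$. The $b_m$ are internal entropies of the states.

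\begin{theorem}\label{thm:2}
Suppose the entropy of a regular system is not of Shannon type. For every $v>0$ there is a sequence of cycles along which $\av w\to0$ and $w$ converges in distribution to a centered Gaussian of variance $v$. All these cycles can start from the same equilibrium.
\end{theorem}

The proof is in Appendices~\ref{app:steer} and \ref{app:2}. We isolate a state $k$ and reversibly redistribute probability among the others. We then reconnect $k$ and return reversibly. For a non-Shannon entropy the first stage can change $s_k$ although $p_k$ is fixed. The work then depends on whether the trajectory was isolated, and repetition accumulates this noise without dissipation.

For example, take the Tsallis entropy $\bS=1-\sum_mp_m^2$, for which $s_k=1-2p_k+\sum_mp_m^2$. Go from $(\frac13,\frac13,\frac13)$ to $(\frac12,\frac16,\frac13)$ with state 3 isolated, and back with all states connected. In the reversible limit, $\beta w$ equals $\frac1{18}$ with probability $\frac13$, and $-\frac1{36}$ otherwise.

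Letting $v\to\infty$ in Theorem~\ref{thm:2} gives
\begin{equation}\label{eq:half}
\sup_{\rm cycles}P(w\le-x)\ge\tfrac12\qquad\text{for every }x.
\end{equation}
So $\av{\Phi(w)}$ is unbounded over cycles for every $\Phi\ge0$ that diverges as $w\to-\infty$. This excludes the Jarzynski equality, its versions with an effective temperature or a deformed exponential, and the Crooks theorem, which implies it. Replacing $s_n(p)$ by another function of $n$ and $p$ does not help, since that changes $\Delta s_i$ by a bounded amount on these cycles. Appendix~\ref{app:KW} explains the disagreement with \cite{KW}.

\textit{Optimal fluctuation relations for Shannon entropy. ---}
It remains to treat entropies of Shannon type. Dividing $\bS$ and all $\beta^\nu$ by $c$ leaves the dynamics unchanged, so we set $c=1$. The dynamics can still be strongly nonlinear, and we measure this by
\begin{equation}\label{eq:Lambda}
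\Lambda:=\sup_{m,n,x}\max\Big\{\varphi_{mn}'(x),\frac1{\varphi_{mn}'(x)}\Big\}\in[1,\infty].
\end{equation}
For example, the discrete porous-medium and fast-diffusion equations have $\Omega(p)=p^q$, which gives $\Lambda=\max\{q,1/q\}$.

\begin{theorem}\label{thm:3}
Consider a regular system with $\bS=\bH+\sum_mb_mp_m$, and let $0<\theta<\infty$.

(a) For any protocol, initial distribution and number of reservoirs,
\begin{equation}\label{eq:main}
\begin{aligned}
\av{e^{-\theta\Delta s_i}}&\le1&&\text{if }\theta\le1/\Lambda,\\
\av{e^{-\theta\Delta s_i}}&\ge1&&\text{if }\theta\ge\Lambda .
\end{aligned}
\end{equation}
For one reservoir and an equilibrium initial distribution, the same holds with $\beta(w-\Delta F)$ in place of $\Delta s_i$.

(b) If $\theta>1/\Lambda$, the supremum of $\av{e^{-\theta\beta w}}$ over cycles is infinite. If $\theta<\Lambda$, its infimum over cycles is zero.
\end{theorem}

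To prove (a), we condition $e^{-\theta\Delta s_i}$ on the present state and show that the moment of order $2/(1-\theta)$ of the result never increases (Appendix~\ref{app:3a}). For (b), we drive one link weakly, either much faster or much slower than it relaxes (Appendix~\ref{app:3b}).

For finite $\Lambda$, a first consequence is the tail bound
\begin{equation}
P(\Delta s_i\le-x)\le e^{-x/\Lambda}.
\end{equation}
Its exponent cannot be improved, even with a prefactor, since that would bound $\av{e^{-\theta\Delta s_i}}$ for some $\theta>1/\Lambda$. A second consequence is that nonequilibrium work statistics bound the free energy difference from both sides:
\begin{equation}
-\frac{1}{\Lambda}\log\av{e^{-\Lambda\beta w}}\le\beta\Delta F\le-\Lambda\log\av{e^{-\beta w/\Lambda}} .
\end{equation}
At $\Lambda=1$ the two sides merge into the Jarzynski equality. Theorems~\ref{thm:2} and \ref{thm:3} show that there is no other case of equality.

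\begin{corollary}
A regular system has a constant $\theta>0$ with $\av{e^{-\theta\beta w}}=1$ on all cycles if and only if $\bS$ is of Shannon type and $\Lambda=1$. In that case $\Omega_{mn}/\Omega_{nm}\propto p_n/p_m$, so the master equation is linear up to symmetric prefactors.
\end{corollary}

\textit{Discussion. ---}
Every entropy is compatible with the second law for a suitable nonlinear dynamics. Among regular systems, however, only Shannon entropy allows an exponential bound on work extraction that is uniform over protocols. When that bound exists, its best exponent is $1/\Lambda$.

These results do not conflict with ordinary stochastic thermodynamics. Once $p(t)$ is known, $n(t)$ is a linear Markov process, and the logarithmic ratios of its rates obey the identity of \cite{Seifert}. Those ratios in general no longer measure heat. Likewise, when Eq.~\eqref{eq:me} is a mean-field limit, one particle can gain at the expense of the others while the total work obeys the relations of \cite{Imparato,Gupta}.

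Our assumptions have limits. Theorem~\ref{thm:2} is false for two states (Appendix~\ref{app:two}). Theorems~\ref{thm:2} and \ref{thm:3}(b) use free control of the conductances, so better bounds may hold when that control is restricted. Theorem~\ref{thm:3}(a) needs no such control. We have not treated continuous state spaces or non-Markovian dynamics.

\onecolumngrid
\appendix

\section{Proof of Theorem 1 and Corollary 1}\label{app:1}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
On an open link, Eq.~\eqref{eq:ldb} gives
\begin{equation}\label{eq:A}
A^\nu_{mn}:=\log\frac{j^\nu_{mn}}{j^\nu_{nm}}=a_{mn}(p)-a_{mn}(\pi^\nu),
\end{equation}
and $J^\nu_{mn}$ has the sign of $A^\nu_{mn}$. Suppose Eq.~\eqref{eq:phi} holds. If $J^\nu_{mn}\ne0$, then $X^\nu_{mn}$ is nonzero and has the same sign. So every nonzero current contributes a positive term to Eq.~\eqref{eq:ep}.

Conversely, take any $p,\pi\in\mathcal P$. The energies $\beta\epsilon_l=s_l(\pi)$ make $\pi$ a local equilibrium. Open only the link $(m,n)$, for one reservoir. Requirement 3 then says that $A_{mn}\neq0$ implies $A_{mn}X_{mn}>0$. Thus $x_{mn}(p)=x_{mn}(\pi)$ implies $a_{mn}(p)=a_{mn}(\pi)$, and $x_{mn}(p)>x_{mn}(\pi)$ implies $a_{mn}(p)\ge a_{mn}(\pi)$. This is Eq.~\eqref{eq:phi}.
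\end{proof}

The corollary uses a local form of Pexider's functional equation \cite{Aczel}.

\begin{lemma}\label{lem:tri}
Let $Y,Z$ be smooth on $\mathcal P$, with derivatives $y_{mn},z_{mn}$ along $e_m-e_n$. Suppose $Y$ has a negative definite Hessian and $z_{mn}=\psi_{mn}(y_{mn})$ for some functions $\psi_{mn}$. Then $Z=\kappa Y+\sum_mb_mp_m$ for some constants $\kappa,b_m$.
\end{lemma}

\begin{proof}
The gradient of $Y$ is a local diffeomorphism. So for distinct $l,m,n$, the functions $y_{lm}$ and $y_{mn}$ belong to a local coordinate system, and each $\psi_{mn}$ is smooth. Differentiating $z_{lm}+z_{mn}=z_{ln}$ and using $y_{ln}=y_{lm}+y_{mn}$ gives
\begin{equation}
\psi_{lm}'(y_{lm})=\psi_{ln}'(y_{ln})=\psi_{mn}'(y_{mn}).
\end{equation}
Since $y_{lm}$ and $y_{mn}$ vary independently, the common value is locally constant, hence constant on $\mathcal P$. Any two links are joined by a chain of such triangles, so one constant $\kappa$ serves for all links. Therefore $Z-\kappa Y$ has a constant gradient.
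\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
For (a), let $Y=-\sum_m\int^{p_m}\log\Omega$. Its Hessian is negative definite and $y_{mn}=a_{mn}$. Suppose Eq.~\eqref{eq:phi} holds. Then $\varphi_{mn}$ is strictly increasing, since otherwise $a_{mn}$ would be constant on a nonempty open set. So $x_{mn}$ is a strictly increasing function of $y_{mn}$, and Lemma~\ref{lem:tri} gives Eq.~\eqref{eq:trace} with $\kappa>0$. Conversely, Eq.~\eqref{eq:trace} gives Eq.~\eqref{eq:phi} with $\varphi_{mn}'=1/\kappa$.

For (b), two entropies that make the system regular satisfy $\tilde x_{mn}=\tilde\varphi_{mn}^{-1}(\varphi_{mn}(x_{mn}))$, and the lemma applies again.
\end{proof}

\section{Driving the system along a prescribed path}\label{app:steer}

Fix one reservoir, a set $B$ of at least two states, and a state $o\in B$. Let $p(t)$, $0\le t\le1$, be a smooth path in $\mathcal P$ that is constant near both ends, with $p_k$ constant for $k\notin B$. Open only the links $(m,o)$ with $m\in B\setminus\{o\}$. Given $L>0$, define $A_m(t)$ and $X_m(t)$ on these links by
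\begin{equation}\label{eq:steer}
2L\sinh\frac{A_m}{2}=\dot p_m,\qquad
\varphi_{mo}\big(x_{mo}(p)\big)-\varphi_{mo}\big(x_{mo}(p)-X_m\big)=A_m .
\end{equation}
Put $X_m=0$ for all other states, and choose the energies
\begin{equation}\label{eq:energies}
\beta\epsilon_m(t)=s_m(p(t))-X_m(t).
\end{equation}
By regularity, $\varphi_{mo}$ and $\nabla\bS$ are diffeomorphisms onto open sets. Hence $X_m(t)$ and the local equilibrium $\pi(t)$ exist and are smooth once $\max|\dot p|/L$ is small enough, uniformly for paths in a compact subset of $\mathcal P$.

Choose the conductances so that $\sqrt{j_{mo}j_{om}}=L$ along the path. By Eq.~\eqref{eq:A}, $j_{mo}=Le^{A_m/2}$ and $j_{om}=Le^{-A_m/2}$, so $J_{mo}=\dot p_m$. The prescribed path is therefore the exact solution of Eq.~\eqref{eq:me}. At both ends it is in equilibrium, with $\beta\epsilon_m=s_m(p)$. Such stages can be concatenated, and a closed path gives a cycle.

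\begin{lemma}\label{lem:qs}
Fix the path and let $L\to\infty$. Write $\Delta s_k=s_k(p(1))-s_k(p(0))$ and $p_B=\sum_{m\in B}p_m$.
\begin{enumerate}
\item[(i)] If $n(0)=k\notin B$, then $\beta w=\Delta s_k$.
\item[(ii)] Conditionally on $n(0)\in B$, $\beta w$ converges in mean square to $-p_B^{-1}\sum_{k\notin B}p_k\Delta s_k$.
\item[(iii)] For $m,m'\in B$, $P(n(1)=m\,|\,n(0)=m')\to p_m(1)/p_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A trajectory outside $B$ never jumps, so (i) follows from Eq.~\eqref{eq:energies}.

For large $L$, the jump rates on open links lie between $L/2$ and a constant times $L$. Starting anywhere in $B$, the trajectory is therefore at $o$ a time $1/L$ later with probability at least some $\gamma>0$ independent of $L$. By coupling, the laws of $n(t')$ given any two values of $n(t)$ in $B$ differ in total variation by at most $(1-\gamma)^{\lfloor L(t'-t)\rfloor}$. Conditionally on $n(0)\in B$, the law of $n(t)$ is $p_m(t)/p_B$. This proves (iii).

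Next, $X_m$ is a smooth function of $(x_{mo}(p),A_m)$ that vanishes at $A_m=0$. Both $A_m$ and $\dot A_m$ are $O(1/L)$. Hence $\beta\dot\epsilon_m=\dot s_m+O(1/L)$ uniformly in $t$. The coupling bound controls the covariance of $\dot\epsilon_{n(t)}$ and $\dot\epsilon_{n(t')}$, and integrating it over $t,t'$ shows that the conditional variance of $w$ is $O(1/L)$. The conditional mean of $\beta w$ is
\begin{equation}
\frac1{p_B}\int_0^1\sum_{m\in B}p_m\dot s_m\,\dd t+O(1/L)=-\frac1{p_B}\sum_{k\notin B}p_k\Delta s_k+O(1/L),
\end{equation}
by Eq.~\eqref{eq:GD}. This proves (ii).
\end{proof}

\section{Proof of Theorem 2}\label{app:2}

We use the classical fact that the logarithm is the only local proper scoring rule on three or more outcomes \cite{Shuford,Savage}. We include its short proof.

\begin{lemma}\label{lem:local}
If each $s_k(p)$ depends only on $p_k$, then $\bS$ is of Shannon type.
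\end{lemma}

\begin{proof}
Apply Eq.~\eqref{eq:GD} along $e_m-e_n$. It gives $p_ms_m'(p_m)=p_ns_n'(p_n)$ whenever $p_m+p_n<1$. Any two values of $p_m$ can be paired with the same small $p_n$, so both sides equal a constant $-c$. Hence $s_m=-c\log p_m+b_m$ and $\bS=c\,\bH+\sum_mb_mp_m$. The Hessian condition gives $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:local}, there are a state $k$ and $p^0,p^1\in\mathcal P$ with $p^0_k=p^1_k=:\rho$ and $d:=s_k(p^1)-s_k(p^0)\ne0$. By moving $p^1$ along the segment toward $p^0$, we can give $|d|$ any sufficiently small positive value.

Build a cycle from two stages of the kind in Appendix~\ref{app:steer}. The first follows the segment from $p^0$ to $p^1$, with $B$ containing all states except $k$. The second returns to $p^0$, with $B$ containing all states. Repeat this cycle $M$ times. Let $\xi_i=d$ if the $i$th repetition starts in state $k$, and $\xi_i=-d\rho/(1-\rho)$ otherwise. Each $\xi_i$ has mean zero and variance $d^2\rho/(1-\rho)$.

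Let $L\to\infty$ at fixed $M$. By Lemma~\ref{lem:qs}(i) and (ii), $\beta w-\sum_{i=1}^M\xi_i\to0$ in mean square, since the return stages contribute nothing in the limit. In particular $\av w\to0$. By part (iii) for the return stages and the Markov property, the $\xi_i$ become independent.

For large $M$, choose $d$ so that $Md^2\rho/(1-\rho)=\beta^2v$. The sum of $M$ independent copies of $\xi_1/\beta$ is then a centered and rescaled binomial variable of variance $v$. It converges to the required Gaussian as $M\to\infty$. Taking $L$ large enough for each $M$ gives the desired sequence of cycles, all starting at $p^0$.
\end{proof}

\section{Proof of Theorem 3(a)}\label{app:3a}

We differentiate an $L^r$ norm along the evolution, a device familiar from the theory of hypercontractivity \cite{Gross}. We may assume $\Lambda<\infty$ and $\theta\ne1$. The value $\theta=1$ occurs only for $\Lambda=1$, where it follows by continuity in $\theta$.

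\emph{Step 1: evolution equation.}
Let $\sigma_t$ be the entropy production up to time $t$. Since $s_m=-\log p_m+b_m$, it changes at rate $-\dot p_m/p_m$ while the trajectory is at $m$. A jump $n\to m$ through $\nu$ adds $X^\nu_{mn}$. So $G_m:=\av{e^{-\theta\sigma_t}\delta_{m,n(t)}}$ obeys
\begin{equation}\label{eq:G}
\dot G_m=\theta\frac{\dot p_m}{p_m}G_m+\sum_{n,\nu}\Big(j^\nu_{mn}e^{-\theta X^\nu_{mn}}\frac{G_n}{p_n}-j^\nu_{nm}\frac{G_m}{p_m}\Big).
\end{equation}
Put $u_m:=G_m/p_m>0$, so that $u_m(0)=1$ and $\av{e^{-\theta\sigma_t}}=\sum_mp_mu_m$. Define
\begin{equation}
r:=\frac2{1-\theta},\qquad V:=\sum_mp_mu_m^r .
\end{equation}
Then $\dot V=\sum_m[ru_m^{r-1}\dot G_m+(1-r)\dot p_mu_m^r]$. Insert Eqs.~\eqref{eq:G} and \eqref{eq:me}, and use $1-r+r\theta=-1$:
\begin{equation}\label{eq:V}
\frac{\dot V}{r}=\sum_{\nu}\sum_{m\ne n}\Big[j^\nu_{mn}e^{-\theta X^\nu_{mn}}u_nu_m^{r-1}-\Big(\frac{1-\theta}2j^\nu_{mn}+\frac{1+\theta}2j^\nu_{nm}\Big)u_m^r\Big].
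\end{equation}

\emph{Step 2: contribution of one link.}
Fix an open link and drop its labels. Write $j_{mn}=Le^{A/2}$, $j_{nm}=Le^{-A/2}$, $u_m^r=Ye^{y}$ and $u_n^r=Ye^{-y}$, with $L,Y>0$. Since $(r-2)/r=\theta$, we have $u_nu_m^{r-1}=Ye^{\theta y}$. The terms $(m,n)$ and $(n,m)$ of Eq.~\eqref{eq:V} add up to $2LYD$, where
\begin{equation}
D=\cosh z-\frac{1-\theta}2\cosh z_+-\frac{1+\theta}2\cosh z_-,\qquad
z=\frac A2-\theta X+\theta y,\qquad z_\pm=\frac A2\pm y .
\end{equation}
The corresponding combination of squares is
\begin{equation}
R:=z^2-\frac{1-\theta}2z_+^2-\frac{1+\theta}2z_-^2=(\theta^2-1)y^2+\theta(A-\theta X)(2y-X).
\end{equation}
Completing the square in $y$ gives
\begin{equation}\label{eq:square}
(\theta^2-1)R=\big[(\theta^2-1)y+\theta(A-\theta X)\big]^2+\theta(A-\theta X)(X-\theta A).
\end{equation}
By Eqs.~\eqref{eq:phi} and \eqref{eq:A} and the mean value theorem, $A=qX$ for some $q\in[1/\Lambda,\Lambda]$. The last term of Eq.~\eqref{eq:square} is then $\theta X^2(q-\theta)(1-\theta q)$. It is nonnegative both for $\theta\le1/\Lambda$ and for $\theta\ge\Lambda$. So $R\le0$ in the first case and $R\ge0$ in the second.

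\emph{Step 3: monotonicity of $V$.}
The function $\Psi(\zeta)=\cosh\sqrt\zeta=\sum_k\zeta^k/(2k)!$ is increasing and convex on $[0,\infty)$.

If $\theta\le1/\Lambda$, then $z^2\le\frac{1-\theta}2z_+^2+\frac{1+\theta}2z_-^2$, and the right side is a convex combination. Applying $\Psi$ gives $D\le0$. Here $r>2$, so $\dot V\le0$.

If $\theta\ge\Lambda$, then $R\geq0$ reads $z_-^2\le\frac2{\theta+1}z^2+\frac{\theta-1}{\theta+1}z_+^2$, again with a convex combination. Applying $\Psi$ gives $D\ge0$. Here $r<0$, so again $\dot V\le0$.

In both cases $V(\tau)\le V(0)=1$ and $u\mapsto u^r$ is convex. Jensen's inequality gives $\av{e^{-\theta\Delta s_i}}^r\le V(\tau)\le1$, which is Eq.~\eqref{eq:main}.

\emph{Step 4: work.}
By Eq.~\eqref{eq:work}, with everything evaluated at time $\tau$,
\begin{equation}\label{eq:holder}
\av{e^{-\theta\beta(w-\Delta F)}}=\sum_mp_mu_m\Big(\frac{\pi_m}{p_m}\Big)^\theta .
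\end{equation}
The exponent conjugate to $r$ is $r'=2/(1+\theta)$. Let $E:=\sum_mp_m(\pi_m/p_m)^{\theta r'}$.

For $\theta<1$ we have $\theta r'<1$, so $E\le1$ by Jensen's inequality. H\"older's inequality bounds Eq.~\eqref{eq:holder} above by $V^{1/r}E^{1/r'}\le1$.

For $\theta>1$ we have $\theta r'>1$, so $E\ge1$. Since $r<0<r'<1$, the reverse H\"older inequality bounds Eq.~\eqref{eq:holder} below by $V^{1/r}E^{1/r'}\ge1$. \qed

\section{Proof of Theorem 3(b)}\label{app:3b}

Fix $\pi\in\mathcal P$ and a link $(m,o)$, and let $q=\varphi_{mo}'(x_{mo}(\pi))$. Take a smooth function $\chi\not\equiv0$ with compact support in $(0,1)$. Apply Appendix~\ref{app:steer} with $B=\{m,o\}$ to the closed path
\begin{equation}
p(t)=\pi+\delta\,\chi(t)(e_m-e_o).
\end{equation}
We keep $L>0$ fixed and let $\delta\to0$. Put $C=\pi_m\pi_o/(\pi_m+\pi_o)$ and $\lambda=L/C$.

Equation~\eqref{eq:steer} gives $J_{mo}=\delta\dot\chi$ and $X_m=\delta\dot\chi/(qL)+O(\delta^2)$. The second expansion may be differentiated in $t$. By Eq.~\eqref{eq:ep},
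\begin{equation}\label{eq:mean}
\beta\av w=\int J_{mo}X_m\,\dd t=\frac{\delta^2}{qL}\int\frac{\dd\omega}{2\pi}\,\omega^2|\hat\chi|^2+O(\delta^3),
\end{equation}
where $\hat\chi$ is the Fourier transform of $\chi$. Equation~\eqref{eq:energies} and $\int\dot\chi\,\dd t=0$ give, uniformly over trajectories,
\begin{equation}
\beta w=-\delta\int\dot h(t)\,\mathbf 1[n(t)=m]\,\dd t+O(\delta^2),\qquad h:=\frac\chi C+\frac{\dot\chi}{qL}.
\end{equation}
The two jump rates are $L/\pi_m+O(\delta)$ and $L/\pi_o+O(\delta)$. Therefore
\begin{equation}
P\big(n(t)=n(t')=m\big)=\frac{\pi_m^2}{\pi_m+\pi_o}+Ce^{-\lambda|t-t'|}+O(\delta).
\end{equation}
The constant term does not contribute to $\av{w^2}$, because $\int\dot h\,\dd t=0$. The Fourier transform of $e^{-\lambda|t|}$ is $2\lambda/(\lambda^2+\omega^2)$, and $|\hat h|^2=|\hat\chi|^2(\lambda^2+\omega^2/q^2)/L^2$. Hence
\begin{equation}\label{eq:second}
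\beta^2\av{w^2}=\frac{2\delta^2}{qL}\int\frac{\dd\omega}{2\pi}\,\omega^2|\hat\chi|^2\,\frac{q\lambda^2+\omega^2/q}{\lambda^2+\omega^2}+O(\delta^3).
\end{equation}
Since $w=O(\delta)$ uniformly, Eqs.~\eqref{eq:mean} and \eqref{eq:second} yield
\begin{equation}
\av{e^{-\theta\beta w}}=1+\frac{\theta\delta^2}{qL}\int\frac{\dd\omega}{2\pi}\,\omega^2|\hat\chi|^2\Big[\theta\,\frac{q\lambda^2+\omega^2/q}{\lambda^2+\omega^2}-1\Big]+O(\delta^3).
\end{equation}
The bracket is bounded. It tends to $\theta q-1$ as $L\to\infty$, and to $\theta/q-1$ as $L\to0$.

If $\theta>1/\Lambda$, we can choose $\pi$ and the link so that one of these limits is positive. By dominated convergence the integral is positive for some $L$. A small $\delta$ then gives a cycle with $\av{e^{-\theta\beta w}}>1$. If $\theta<\Lambda$, one of the limits can be made negative, which gives a cycle with $\av{e^{-\theta\beta w}}<1$.

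Finally, repeat the cycle $M$ times. Between repetitions, hold the energies fixed with all links open. During these pauses $p=\pi$ and no work is done. As the pauses lengthen, the bounded works of the repetitions become independent, so the exponential average tends to $\av{e^{-\theta\beta w}}^M$. Letting $M\to\infty$ proves both claims. \qed

\section{Two-state systems}\label{app:two}

Let $N=2$ and $\varphi_{12}'=1$, so that $A=X$. Put $\eta:=-p_1p_2\,\dd^2\bS/\dd p_1^2$. Equation~\eqref{eq:s} gives $\dot s_m=-\eta\dot p_m/p_m$, so Eq.~\eqref{eq:G} holds with an extra factor $\eta$ in its first term. For $V=\sum_mp_mu_m^2$ and $a=A_{12}/2$, each reservoir contributes to $\dot V$ the amount
\begin{equation}
2L\Big[2u_1u_2\cosh\big((1-2\theta)a\big)-u_1^2(\cosh a-2\theta\eta\sinh a)-u_2^2(\cosh a+2\theta\eta\sinh a)\Big].
\end{equation}
This quadratic form has negative trace. It is therefore nonpositive whenever its determinant is nonnegative, that is, whenever $(1-4\theta^2\eta^2)\sinh^2a\ge\sinh^2((1-2\theta)a)$. This holds for $0<\theta\le1/(1+\eta^2)$, because then $1-4\theta^2\eta^2\ge(1-2\theta)^2$, and $|\sinh ca|\le|c\sinh a|$ for $|c|\le1$. Hence
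\begin{equation}
\av{e^{-\theta\Delta s_i}}\le1\qquad\text{for }0<\theta\le\frac1{1+\sup\eta^2}.
\end{equation}
For $\bS=1-\sum_mp_m^2$ we have $\eta=4p_1p_2\le1$, so $\theta=1/2$ is allowed. The assumption $N\ge3$ in Theorem~\ref{thm:2} therefore cannot be dropped. We do not claim that this two-state exponent is optimal.

\section{Comparison with the generalized Jarzynski equality of Korbel and Wolpert}\label{app:KW}

The fluctuation theorems of \cite{KW} are derived from path weights $\Omega(p_{n_0})\prod_jW(n_j|n_{j-1})$, with $\sum_mW(m|n)=p_n/\Omega(p_n)$. Summing a three-time weight over its last state gives the two-time weight multiplied by $p_{n_1}/\Omega(p_{n_1})$. For nonlinear $\Omega$, these weights are thus not the joint distributions of a stochastic process.

The disagreement does not depend on our choice of path law. The equality proposed in \cite{KW} is $\av{e^{-\beta w}}=e^{\Delta\alpha}$, where $g'(\pi_m)=\alpha+\beta\epsilon_m$. In a sudden quench $\epsilon_m\to\epsilon_m+\Delta\epsilon_m$, the work is fixed by the initial state. To first order in $\Delta\epsilon$,
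\begin{equation}
\log\av{e^{-\beta w}}=-\beta\sum_m\pi_m\Delta\epsilon_m,\qquad
\Delta\alpha=-\beta\,\frac{\sum_m\Delta\epsilon_m/g''(\pi_m)}{\sum_m1/g''(\pi_m)} .
\end{equation}
These agree for all $\pi$ and all quenches only if $pg''(p)$ is constant, which is the Shannon case.

\end{document}
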